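\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assmp}{Assumption}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\allowdisplaybreaks

\title{Optimal Tail Bounds for Stochastic Approximation\\ with Markovian and Heavy-Tailed Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the worst-case error quantiles of stochastic approximation with Markovian multiplicative noise and step sizes $\alpha/(k+h)^z$, up to constants, jointly in the iteration $k$ and the confidence level $\delta$, for every $z\in(0,1]$. For $z<1$ and bounded additive noise, $k^z$ times the squared error is $O(\log(1/\delta)^{2-z})$ if the random operator is non-expansive, and $\exp(O(\log(1/\delta)^{1-z}))$ if it can expand. Both orders are attained. This closes two gaps left by Agrawal, Maguluri and Zubeldia, and shows that the tail is lighter than any Pareto tail for every $z$. Uniformity in time costs only the term required by the law of the iterated logarithm. We also obtain matching upper and lower bounds for sub-Weibull and sub-Pareto additive noise, with no contraction assumption and no time horizon. In the sub-Pareto case the error has the same tail index as the noise, even for expansive operators. The main tool bounds the $L^p$ error by the $L^p$ norm of an explicit sum of independent variables, with a constant that depends neither on $p$ nor on the law of the noise.
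\end{abstract}

\section{Introduction}
Stochastic approximation (SA) \cite{RM} solves an equation $\bar F(x)=x$ from noisy evaluations of $\bar F$, through the recursion
\begin{equation}\label{eq:SA}
x_{k+1}=x_k+\alpha_k\big(F(x_k,S_k)+Z_k-x_k\big),\qquad \alpha_k=\frac{\alpha}{(k+h)^z},\quad z\in(0,1].
\end{equation}
Here $\{S_k\}$ is a Markov chain, $\bar F$ is the stationary average of $F$, and $\{Z_k\}$ is a martingale-difference sequence. Temporal-difference learning, $Q$-learning and stochastic gradient descent (SGD) all have this form.

The tail of the error $|x_k-x^*|$ depends on how much one application of $F$ can increase the distance to the solution $x^*$. Let $1+D$ be the largest such factor, and put $L=2+\log(1/\delta)$. For $z<1$, Agrawal, Maguluri and Zubeldia \cite{AMZ} bound $k^z|x_k-x^*|^2$, with probability $1-\delta$, by $L^{1/z}$ if $D=0$ and by $\exp(L^{(1-z)/(\beta z)})$, for any $\beta<1$, if $D>0$. Their examples exclude only exponents below $2-z$ and $1-z$, respectively. They ask where, as $z$ decreases, the tail turns into a Pareto tail, and they leave open the logarithmic factors in $k$ and the correct bounds for unbounded noise. We settle these questions.

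\subsection{Our contributions}
\begin{enumerate}
\item \textbf{Bounded additive noise.} Theorems \ref{th:upper} and \ref{th:lower} give matching upper and lower bounds for every pair $(k,\delta)$, and a maximal inequality with the iterated-logarithm rate. Table \ref{tab} shows the bounds after maximizing over $k$. The joint bounds say more: the error is sub-Gaussian after an explicit burn-in. We need no condition on $h$, and for $z=1$ we relax the condition $\alpha\eta>2$ of \cite{AMZ} to $\alpha\eta>1$, where $\eta$ is the drift rate.

\begin{table}[ht]
\centering\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l||c|c|c|}\hline
 & $D<0$ & $D=0$ & $D>0$\\\hline
$z=1$, upper bound in \cite{AMZ} & $L+\log k$ & $(L+\log k)\log^2k$ & $L^{2\alpha D}(L+\log k)$\\
$z=1$, optimal order & $L$ & $L\log^2L$ & $L^{1+2\alpha D}$\\\hline
$z<1$, upper bound in \cite{AMZ} & $L+\log k$ & $L^{1/z}$ & $\exp(L^{(1-z)/(\beta z)})$\\
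$z<1$, optimal order & $L$ & $L^{2-z}$ & $\exp(\Theta(L^{1-z}))$\\\hline
\end{tabular}
\caption{Bounds on $k^z|x_k-x^*|^2$ that hold with probability $1-\delta$. The bounds of \cite{AMZ} are uniform in time, and for $z<1$, $D\ge0$ are shown without logarithmic factors in $k$. Making ours uniform in time adds $\log\log k$ if $z=1$ and $\log k$ if $z<1$. These terms are necessary.}\label{tab}
\end{table}

\item \textbf{Unbounded additive noise.} Theorem \ref{th:comp} compares the error with a sum of independent variables, for an arbitrary noise law. Corollaries \ref{cor:weibull} and \ref{cor:pareto} deduce the optimal quantiles for sub-Weibull and sub-Pareto noise, for all $z$ and $D$. For instance, with $z=1$ and noise whose conditional tails have Pareto index $\theta>2$, the squared error is of order $L/k+k^{-2+2/\theta}\delta^{-2/\theta}$, whatever $D$ is. The bound in \cite{AMZ}, which uses only marginal tails, is at least $k^{-1+4/\theta}\delta^{-4/\theta}$. We improve on it under that weaker hypothesis too.
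\end{enumerate}

\subsection{Challenges \& Our Techniques}
\textbf{Challenge 1: The price of expansion.} The projection argument of \cite{AMZ} follows the almost sure bound for about $L^{1/z}$ steps. But sustained expansion for $j$ steps has probability $e^{-\Omega(j)}$, so only about $L$ steps can expand. We capture this through moments. The $p$-th moment contracts once $p\alpha_k$ is small, and we choose $p$ as a function of both $k$ and $\delta$.

\textbf{Challenge 2: Noise with an arbitrary law.} Treating truncated noise as bounded noise multiplies the Gaussian part of the error by the truncation level. Instead we prove a one-step inequality for $(t_k^2+M(y_k))^{p/2}$, where $M$ is the Lyapunov function, $y_k$ is the iterate with a Poisson correction, and $t_k$ is deterministic. The factor lost in each step is exactly the one in Lata\l a's formula for moments of independent sums \cite{Lat}.

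\textbf{Challenge 3: Non-expansive operators.} For $D=0$ and $k^z\ll L\ll k$, we argue along paths. We restart the iterates at the time when an auxiliary martingale with negative drift attains its minimum.

\subsection{Related Literature}
The closest work is \cite{AMZ}, whose model we adopt. Our lower-bound example is a variant of theirs. That paper builds on \cite{CMZ}, which treats martingale noise; see also \cite{Qian} for Markovian noise. For contractive SA with martingale noise and $z=1$, Chandak \cite{Cha} proves a maximal bound of order $\log(k/\delta)/(k+h)$ when $h\gtrsim\log(1/\delta)$, and remarks that for fixed $h$ his method applies after a $\delta$-dependent time. Pham, Rinaldo and Sarkar \cite{PRS} obtain the rate $(\log\log k)/k$ with $\delta$-dependent step sizes. Our step sizes do not depend on $\delta$. Liu, Xie and Zhang \cite{LXZ} ask for almost sure rates when $z\le1/2$, and for the iterated-logarithm rate, under Markovian noise. Theorem \ref{th:upper} provides both under our assumptions. Concentration is derived from Wasserstein bounds in \cite{KS}.

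For heavy tails, \cite{LZW} proves Nagaev-type bounds for SGD in linear models, \cite{LLWW} finds exact tail asymptotics for constant-step SGD with infinite variance, and \cite{LLZ} proves sharp exit bounds for projected SA under second moments.

Several of our tools are borrowed. The Poisson correction is classical \cite{BMP}. The role of the condition $p\alpha_k\lesssim1$ is known from linear SA \cite{DMNS}. The regularized function $(t^2+|x|^2)^{p/2}$ is used for $p<2$ in \cite{LLWW}. Grouping iterations into blocks of constant total step size is standard; see, e.g., \cite{LLZ}. The truncation for Pareto noise follows the usual proof of the Fuk--Nagaev inequality.

\subsection{Notation}
We write $|\cdot|$ for a fixed norm on $\R^d$ and $|\cdot|_*$ for its dual. For a random vector, $\|X\|_p=(\E|X|^p)^{1/p}$. For a sequence, $\|a\|_{\ell_r}$ is the $\ell_r$ norm. The $\eps_j$ are independent uniform signs, independent of everything else. The positive constants $c,C$ may change from line to line. They may depend on $\alpha,h,z$, $|x_0-x^*|$ and the parameters in the assumptions, but never on the time, on $p$ or on $\delta$. We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ if also $B\lesssim A$. Finally, $\tau_k=\sum_{j<k}\alpha_j$. For $k\ge1$, we have $\tau_k=\alpha\log k+O(1)$ if $z=1$ and $\tau_k\asymp k^{1-z}$ if $z<1$.

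\section{Concentration under bounded additive noise}
\subsection{Model and Notation}
Let $\{\F_k\}$ be a filtration such that $S_k$ and $Z_k$ are $\F_{k+1}$-measurable, and put $\E_k=\E[\,\cdot\mid\F_k]$. For $k\ge1$, the conditional law of $S_k$ given $\F_k$ is $P(S_{k-1},\cdot)$, where $P$ is a Markov kernel with stationary law $\pi$. Let $\bar F(x)=\int F(x,s)\,\pi(ds)$. The point $x_0$ is deterministic and $\alpha,h>0$.

\begin{assmp}[Growth]\label{as:growth}
There are $x^*\in\R^d$, $D\ge-1$ and $B\ge0$ such that $|F(x,s)-x^*|\le(1+D)|x-x^*|+B$ for all $x,s$.
\end{assmp}
\begin{assmp}[Poisson equation]\label{as:poisson}
There is a measurable $V$ with $F(x,s)-\bar F(x)=V_x(s)-U_x(s)$, where $U_x=PV_x$ satisfies $|U_x(s)-U_{x'}(s)|\le L_1|x-x'|$ and $|U_{x^*}(s)|\le L_2$.
\end{assmp}
\begin{assmp}[Lyapunov function]\label{as:lyap}
There are $\eta>0$ and a function $M$ with Lipschitz gradient such that $M(x)\asymp|x|^2$ and $\langle\nabla M(x-x^*),\bar F(x)-x\rangle\le-\eta M(x-x^*)$ for all $x$.
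\end{assmp}
\begin{assmp}[Bounded additive noise]\label{as:bdd}
$\E_kZ_k=0$ and $|Z_k|\le B_2$.
\end{assmp}

These follow from Assumptions 1--4 of \cite{AMZ}, with the same $D$ and $\eta$. (Smoothness of $M$ is stated there as a quadratic upper bound, but is used in the form above. The two agree for convex $M$.) We do not need a finite state space or independence of $\{Z_k\}$ and $\{S_k\}$.

\subsection{Main results}
For $k\ge1$ and $\delta\in(0,1)$ let
\[
L=2+\log(1/\delta),\qquad \lambda=L\wedge k,\qquad v=\lambda/k^z,\qquad \rho=\alpha\eta/2 .
\]
Let $g(\lambda)$ be $1$, $\log(1+\lambda)$ or $\lambda^{\alpha D}$ according as $D<0$, $D=0$ or $D>0$. For $b>0$ define
\[
Q_b(k,\delta)=\begin{cases}
\sqrt v+g(\lambda)\,v^{\rho}, & z=1,\\
\sqrt v\wedge1, & z<1,\ D<0,\\
\sqrt v+v, & z<1,\ D=0,\\
\sqrt v\,e^{bv}, & z<1,\ D>0.
\end{cases}
\]

\begin{theorem}\label{th:upper}
Suppose that Assumptions \ref{as:growth}--\ref{as:bdd} hold, and that $\alpha\eta>1$ if $z=1$. There is a constant $C$ such that, for every $\delta\in(0,1)$:
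\begin{enumerate}
\item For each $k\ge1$, with probability at least $1-\delta$, $|x_k-x^*|\le C\,Q_C(k,\delta)$.
\item With probability at least $1-\delta$, for all $k\ge1$,
\[
|x_k-x^*|\le C\Big(Q_C(k,\delta)+\sqrt{k^{-z}\log(2+\tau_k)}\Big).
\]
\end{enumerate}
\end{theorem}

One family of instances shows that every term is needed.

\begin{example}\label{ex}
Let $d=1$, $0<\eta\le2$, $D\ge-\eta/2$ and $x_0\ge0$, and take $h$ so large that $\alpha_0(\eta+D)\le1/2$. Let $F(x,s)=(1+s)x$, let the $S_k$ be i.i.d.\ uniform on $\{D,-\eta-D\}$, and let $Z_k=\eps_kW_k$, where the $W_k$ are i.i.d.\ copies of a variable $W\ge1$, independent of $\{S_k\}$. Assumptions \ref{as:growth}--\ref{as:lyap} hold with these $D$ and $\eta$, $x^*=0$, $U=0$ and $M(x)=x^2$.
\end{example}

\begin{theorem}\label{th:lower}
In Example \ref{ex} with $W=1$, there are $c,\delta_0>0$ such that
\[
\PP\big(|x_k|\ge c\,Q_c(k,\delta)\big)\ge\delta\qquad\text{for all }k\ge1,\ \delta\le\delta_0 .
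\]
Moreover, $\limsup_k|x_k|/\sqrt{k^{-z}\log(2+\tau_k)}\ge c$ almost surely.
\end{theorem}

\begin{remark}[No phase transition]
The supremum of $k^zQ_b^2$ over $k$ is attained, up to constants, at $k\asymp L$. This gives Table \ref{tab}. In particular, for $D>0$ and every $z\in(0,1)$,
\[
\sup_k\PP\big(k^z|x_k-x^*|^2>s\big)\le C\exp\big(-c(\log s)^{1/(1-z)}\big),\qquad s\ge1,
\]
and the exponent $1/(1-z)$ is optimal. So the transition to a Pareto tail discussed in \cite[Remark 4]{AMZ} does not occur at any $z>0$.
\end{remark}

\begin{remark}[Burn-in]
For every $D$, the bound reduces to the sub-Gaussian bound $\sqrt{L/k^z}$ once $k\ge L^{1/z}$ if $z<1$, and once $k\ge L\,g(L)^{2/(\alpha\eta-1)}$ if $z=1$.
\end{remark}

\subsection{Illustrations and Applications}
If the chain is finite and ergodic and $F$ is Lipschitz in $x$, then Assumptions \ref{as:growth} and \ref{as:poisson} hold. If $\bar F$ is a contraction in some norm, the generalized Moreau envelope of \cite{CMSS} satisfies Assumption \ref{as:lyap}; see \cite[Section 2.3]{AMZ}. For linear SA with a Hurwitz mean matrix, the quadratic form solving the Lyapunov equation does. Our results therefore apply to contractive and to linear SA.

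One may also add to the update a martingale difference $Y_k$ with $|F(x_k,S_k)+Y_k-x^*|\le(1+D)|x_k-x^*|+B$. It is absorbed into the term $\xi_k$ of Lemma \ref{lem:poisson}, and the proofs are unchanged. This covers the multiplicative noise models of \cite{CMZ,Cha}.

\subsection{Proof sketch for Theorems \ref{th:upper} and \ref{th:lower}}
An event of probability $e^{-L}$ can dictate about $\lambda$ steps. If $z<1$, it is most damaging to dictate the last $\lambda$ steps, whose step sizes sum to about $v$. This produces the terms $1$, $v$ and $e^{bv}$. If $z=1$, the first $\lambda$ steps also matter. They raise the error to $g(\lambda)$, after which it decays by the factor $v^\rho$. For the upper bound we apply Theorem \ref{th:comp} below with $p=L$ if $z=1$, and with $p\asymp L\wedge k^z$ if $z<1$. Pathwise arguments cover the remaining ranges. The proofs are in Appendices \ref{app:upper} and \ref{app:lower}.

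\section{Concentration under unbounded additive noise}
Put $\omega_k=1\vee|Z_k|$. The next assumption allows a bias, so that it can be applied to truncated noise.

\begin{assmp}[General additive noise]\label{as:noise}
There are independent variables $W_k\ge1$ and numbers $\beta_k\ge0$ such that $\PP(\omega_k>s\mid\F_k)\le\PP(W_k>s)$ for all $s$, and $|\E_kZ_k|\le\beta_k$.
\end{assmp}

\subsection{Main results}
Fix $p\ge2$ and $n\ge1$. Let $c_0,C_0$ be the constants of Lemma \ref{lem:step}, which satisfy $c_0C_0\le\eta/4$. Define
\[
m=\min\{k\ge1:p\alpha_k\le c_0\},\qquad
\gamma_k=\begin{cases}\exp(\alpha_kD),&k<m,\\ \exp(-\alpha_k\eta/2+C_0p\alpha_k^2),&k\ge m,\end{cases}
\]
\[
\Gamma_{j,n}=\prod_{k=j}^{n-1}\gamma_k,\qquad w_j=\alpha_j\Gamma_{j+1,n},\qquad I_0=\{0\le j<m\wedge n\},\qquad I_1=\{m\le j<n\}.
\]

\begin{theorem}\label{th:comp}
Suppose that Assumptions \ref{as:growth}--\ref{as:lyap} hold. The following hold with a constant $C$ that does not depend on $p$, $n$, $x_0$ or the noise $\{Z_k\}$.
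\begin{enumerate}
\item Under Assumption \ref{as:noise}, let
\[
t=\Gamma_{0,n}|x_0-x^*|+\Big\|\sum_{j\in I_0}w_jW_j\Big\|_p+\Big\|\sum_{j\in I_1}w_j\eps_jW_j\Big\|_p+\sum_{j\in I_1}w_j\beta_j .
\]
Then $\|x_n-x^*\|_p\le Ct$, and for all $s\ge1$,
\[
\PP\Big(\max_{k\le n}\Gamma_{k,n}|x_k-x^*|>Cts\Big)\le s^{-p}.
\]
\item If we only assume $\E_kZ_k=0$ and $\|\omega_k\|_p\le\sigma$ for all $k$, then
\[
\|x_n-x^*\|_p\le C\Big(\Gamma_{0,n}|x_0-x^*|+\sigma\sum_{j\in I_0}w_j+\sigma\Big(p\sum_{j\in I_1}w_j^2\Big)^{1/2}\Big).
\]
\end{enumerate}
\end{theorem}

In the three corollaries below, Assumptions \ref{as:growth}--\ref{as:lyap} and \ref{as:noise} hold with $\beta_k=0$, and every $W_k$ has the law of one variable $W$. The first shows that the comparison is sharp for every such law.

\begin{corollary}\label{cor:any}
The following hold with constants independent of the law of $W$. In Example \ref{ex} both inequalities can be reversed.
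\begin{enumerate}
\item If $z=1$, then $\|x_n-x^*\|_p\lesssim\|\sum_{j<n}w_j\eps_jW_j\|_p$ for all $p\ge2$ and $n\ge1$.
\item Let $z<1$ and $2\le p\le cn^z$, or let $z=1$, $\alpha\eta>2$ and $2\le p\le n^c$. Then
\[
\|x_n-x^*\|_p\lesssim\Big\|n^{-z}\sum_{j=1}^{\lceil n^z\rceil}\eps_jW_j\Big\|_p .
\]
\end{enumerate}
\end{corollary}

\begin{remark}[Marginal tails]
Theorem 3.1 of \cite{AMZ} bounds only the marginal tail of $Z_k$, whereas Assumption \ref{as:noise} bounds its conditional tail. For i.i.d.\ noise independent of the chain the two coincide. Under the marginal hypothesis, part 2 of Theorem \ref{th:comp} and Lemma \ref{lem:weights} give
\[
\|x_n-x^*\|_p\lesssim\sigma\sqrt{p/n^z}
\]
in the range of Corollary \ref{cor:any}(2). This is optimal: take $Z_k=\eps_kW$ in Example \ref{ex}, with a single $W$ for all $k$. For $z=1$ and $L\le n^c$, the squared error is then $O(L^{2\theta+1}/n)$ for sub-Weibull noise of parameter $\theta$, compared with $\log(n/\delta)^{4\theta+1}/n$ or more in \cite{AMZ}. For sub-Pareto noise of index $\theta>2$ it is $O(\delta^{-2/p}/n)$, for any fixed $p\in[2,\theta)$.
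\end{remark}

\subsubsection{Examples}
We say that $Q$ is a \emph{maximal bound} if two statements hold for every $\delta\in(0,1)$. For each $k\ge1$, $|x_k-x^*|\le CQ(k,\delta)$ with probability at least $1-\delta$. And with probability at least $1-\delta$,
\[
|x_k-x^*|\le CQ(k,\delta_k)\quad\text{for all }k\ge1,\qquad\text{where }\ \delta_k=\frac{\delta}{(3+\tau_k)\log^2(3+\tau_k)} .
\]
We say that $Q$ is \emph{attained} if $\PP(|x_k|\ge cQ(k,\delta))\ge\delta$ for all $k\ge1$ and $\delta\le\delta_0$.

For $\theta\ge0$ put $\vartheta=\theta\wedge1$ and $r=1/(1-\vartheta)\in[1,\infty]$, and define
\[
\nu=\nu(k,L)=\begin{cases}\sqrt{L/k^z}+L^\theta/k^z,&L\le k^z,\\ L^\theta/k^{z\vartheta},&L>k^z,\end{cases}
\]
\[
Q_b^\theta(k,\delta)=\begin{cases}
\nu+L^\theta v^\rho\lambda^{\alpha D}\,\big\|(j^{-1-\alpha D})_{1\le j\le\lambda}\big\|_{\ell_r},&z=1,\\
\nu,&z<1,\ D<0,\\
\nu+L^\theta\,\big\|(j^{-z})_{(k-bL)_+<j\le k}\big\|_{\ell_r},&z<1,\ D=0,\\
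\nu\,e^{bv},&z<1,\ D>0.
\end{cases}
\]

\begin{corollary}[Sub-Weibull noise]\label{cor:weibull}
Suppose that $\|W\|_p\lesssim p^\theta$ for all $p\ge1$, and that $\alpha\eta>1$ if $z=1$. Then $Q^\theta_C$ is a maximal bound. In Example \ref{ex} with $W=1\vee Y^\theta$, where $Y$ is standard exponential, $Q^\theta_c$ is attained.
\end{corollary}

Once $k$ exceeds a fixed power of $L$, this bound is $\sqrt{L/k^z}+L^\theta/k^z$, as for a sample mean of $k^z$ terms.

\begin{remark}
For $z=1$, $D<0$ and $\theta\ge1/2$, the authors of \cite{AMZ} expect the tail of the error to match that of the noise. Uniformly in $k$, the answer depends on $\alpha D$. Indeed, $\sup_k\sqrt k\,Q^\theta_b$ is of order $L^\theta$ if $\alpha D<-1/2$, and of order $L^{\theta+1/2+\alpha D}$ if $\alpha D>-1/2$. So the expectation holds in the first case and fails in the second.
\end{remark}

\begin{corollary}[Sub-Pareto noise]\label{cor:pareto}
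Suppose that $\PP(W>s)\lesssim s^{-\theta}$ for some $\theta>1$, and that $\alpha\eta>2$ if $z=1$. Let $\sigma_k^2=k^{-z}$ if $\theta\ne2$, and $\sigma_k^2=k^{-z}\log(2k)$ if $\theta=2$. For every $D$,
\[
Q(k,\delta)=\sigma_k\sqrt L+k^{-z(1-1/\theta)}\delta^{-1/\theta}
\]
is a maximal bound. It is attained in Example \ref{ex} when $\PP(W>s)=s^{-\theta}$ for $s\ge1$.
\end{corollary}

The time-uniform bound tends to zero exactly when $z>1/\theta$, in agreement with the threshold for almost sure convergence in \cite{NNNM}.

\subsection{Proof of Theorem \ref{th:comp}}
From now on we take $x^*=0$, by translation. In this subsection, constants depend neither on $x_0$ nor on $\{Z_k\}$.

\subsubsection{Step 1: Two pathwise estimates}
\begin{lemma}\label{lem:crude}
For $j\le k$, $\ |x_k|\lesssim e^{D(\tau_k-\tau_j)}|x_j|+\sum_{i=j}^{k-1}\alpha_ie^{D(\tau_k-\tau_{i+1})}\omega_i$.
\end{lemma}
\begin{proof}
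We have $|x_{i+1}|\le(|1-\alpha_i|+\alpha_i(1+D))|x_i|+(B+1)\alpha_i\omega_i$. The coefficient of $|x_i|$ is at most $e^{\alpha_iD}$ if $\alpha_i\le1$. The finitely many other indices cost a constant factor.
\end{proof}

For $k\ge1$ put
\[
y_k=x_k+\alpha_kU_{x_k}(S_{k-1}),\qquad R_k=\sqrt{M(y_k)},\qquad \xi_k=V_{x_k}(S_k)-U_{x_k}(S_{k-1}).
\]
Then $y_k$ is $\F_k$-measurable and $\E_k\xi_k=0$.

\begin{lemma}\label{lem:poisson}
There is $\alpha_*>0$ such that, for $k\ge1$ with $\alpha_k\le\alpha_*$,
\begin{gather}
R_k\lesssim|x_k|+\alpha_k,\qquad |x_k|\lesssim R_k+\alpha_k,\qquad |\xi_k|\lesssim R_k+1,\qquad|\nabla M(y_k)|_*\lesssim R_k,\label{eq:equiv}\\
R_{k+1}^2\le(1-\eta\alpha_k)R_k^2+\alpha_k\langle\nabla M(y_k),\xi_k+Z_k\rangle+C\alpha_k^2(R_k+\omega_k)^2.\label{eq:drift}
\end{gather}
\end{lemma}
\begin{proof}
The functions $F$, $\bar F$, $U$, and hence $V$, are $O(1+|x|)$. Thus $|y_k-x_k|\lesssim\alpha_k(1+|x_k|)$. Also $\nabla M(0)=0$, since $0$ minimizes $M$. These facts give \eqref{eq:equiv}.

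Let $f_k=\bar F(x_k)-x_k$. The Poisson equation gives
\[
y_{k+1}-y_k=\alpha_k(f_k+\xi_k+Z_k)+e_k,\qquad e_k=\alpha_{k+1}U_{x_{k+1}}(S_k)-\alpha_kU_{x_k}(S_k).
\]
Since $\alpha_k-\alpha_{k+1}\lesssim\alpha_k^2$ and $|x_{k+1}-x_k|\lesssim\alpha_k(R_k+\omega_k)$, we have $|e_k|\lesssim\alpha_k^2(R_k+\omega_k)$. Replacing $x_k$ by $y_k$ changes each of $M(x_k)$ and $\langle\nabla M(x_k),f_k\rangle$ by $O(\alpha_k(R_k+1)^2)$. Hence
\[
\langle\nabla M(y_k),f_k\rangle\le-\eta R_k^2+C\alpha_k(R_k+1)^2 .
\]
Now apply $M(y+\Delta)\le M(y)+\langle\nabla M(y),\Delta\rangle+C|\Delta|^2$ with $y=y_k$ and $\Delta=y_{k+1}-y_k$.
\end{proof}

\subsubsection{Step 2: A one-step comparison}
For $s\ge0$ let $\varphi(s)=(1+s)^p-1-ps$. Comparing second derivatives gives, for $K\ge1$,
\begin{equation}\label{eq:phi}
\varphi(s)\ge\tfrac14p^2s^2,\qquad\varphi(Ks)\ge K^2\varphi(s),\qquad\tfrac12\varphi(s)\le\E|1+\eps s|^p-1\le\varphi(s).
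\end{equation}
By the first inequality, $(1+s)^p\le9\varphi(s)$ whenever $ps\ge1$.

\begin{lemma}\label{lem:step}
There are $c_0,C_0$ with $c_0C_0\le\eta/4$ such that the following holds. Let $t_k>0$ be deterministic with $t_{k+1}=\gamma_kt_k$, and put $\Psi_k=(t_k^2+R_k^2)^{1/2}$. Suppose that $|\E_kZ_k|\le\beta_k$. Then, for $k\ge m$ and with $G=\gamma_k\Psi_k$,
\[
\E_k\Psi_{k+1}^p\le G^p\Big(\E_k\Big|1+\frac{C\alpha_k\eps_k\omega_k}{G}\Big|^p+\frac{Cp\alpha_k\beta_k}{G}\Big).
\]
\end{lemma}
\begin{proof}
We will take $c_0\le\min\{\alpha_*,1/\eta,\eta/(4C_0)\}$. Then Lemma \ref{lem:poisson} applies, $\gamma_k\in[1/2,1]$, and $R_k\le2G$. Put
\[
H=\frac{\Psi_{k+1}}G,\qquad X=\frac{\alpha_k\langle\nabla M(y_k),\xi_k+Z_k\rangle}{2G^2},\qquad\mu=\frac{C_1\alpha_kR_k}G,\qquad\zeta=\frac{C_1\alpha_k\omega_k}G .
\]
Choose $C_1$, independently of $c_0$ and $C_0$, so that $|X|\le\mu+\zeta$ and the last term of \eqref{eq:drift} is at most $G^2(\mu+\zeta)^2$. Set $C_0=10C_1^2$, and require also $c_0\le1/(2C_1)$, so that $p\mu\le1$. Since $\gamma_k^2\ge1-\eta\alpha_k+2C_0p\alpha_k^2$, inequality \eqref{eq:drift} yields
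\begin{equation}\label{eq:H}
H^2\le1-20p\mu^2+2X+(\mu+\zeta)^2 .
\end{equation}
We claim that, for an absolute constant $K$,
\begin{equation}\label{eq:claim}
e^{10p^2\mu^2}H^p\le1+pX+10p^2\mu^2+\varphi(K\zeta).
\end{equation}

Suppose first that $p\zeta\le1$. Since $H^p\le\exp(p(H^2-1)/2)$, the left side of \eqref{eq:claim} is at most $e^A$, where $A=pX+p(\mu+\zeta)^2/2$. We have $|A|\le\frac32p(\mu+\zeta)\le3$, so
\[
e^A\le1+A+2A^2\le1+pX+10p^2(\mu^2+\zeta^2).
\]
Now \eqref{eq:claim} follows from \eqref{eq:phi}.

Suppose next that $p\zeta>1$. Then $\mu<\zeta$, so \eqref{eq:H} gives $H\le1+2\zeta$, and $p|X|\le(1+2\zeta)^p$. Hence
\[
e^{10p^2\mu^2}H^p-pX\le(e^{10}+1)(1+2\zeta)^p\le9(e^{10}+1)\varphi(2\zeta),
\]
and \eqref{eq:claim} follows again.

The variable $\mu$ is $\F_k$-measurable. Taking $\E_k$ in \eqref{eq:claim} and using $1+s\le e^s$, we get
\[
\E_kH^p\le1+p|\E_kX|+\E_k\varphi(K\zeta).
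\]
Finally, $|\E_kX|\lesssim\alpha_k\beta_k/G$, and $1+\varphi(s)\le\E|1+2\eps s|^p$ by \eqref{eq:phi}.
\end{proof}

\subsubsection{Step 3: The overall bound}
We use Lata\l a's theorem \cite[Theorem 2]{Lat}. For independent symmetric real $X_j$ and $p\ge2$, let $T_*=\inf\{T>0:\prod_j\E|1+X_j/T|^p\le e^p\}$. Then
\begin{equation}\label{eq:latala}
\frac{e-1}{2e^2}\,T_*\le\Big\|\sum_jX_j\Big\|_p\le e\,T_* .
\end{equation}
Note that $2e^2/(e-1)<9$.

\begin{proof}[Proof of Theorem \ref{th:comp}]
Let $\Xi=\Gamma_{0,n}|x_0|+\sum_{j\in I_0}w_j\omega_j$. By Lemma \ref{lem:crude}, $\Gamma_{k,n}|x_k|\lesssim\Xi$ for all $k\le m\wedge n$. If $n>m$, then also $\Gamma_{m,n}R_m\lesssim\Xi$, by \eqref{eq:equiv} and the bound $\Gamma_{k,n}\alpha_k\le w_{k-1}$.

\emph{Part 1.} By successive conditioning, a nonnegative combination of the $\omega_j$ is stochastically dominated by the same combination of the $W_j$. So $\|\Xi\|_p\le t$. With Markov's inequality this handles the times $k\le m\wedge n$, and we may assume that $n>m$ and $t<\infty$.

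Apply Lemma \ref{lem:step} with $t_k=9Ct/\Gamma_{k,n}$, where $C$ is the constant of that lemma. Since $G\ge t_{k+1}$, we have $C\alpha_k/G\le w_k/(9t)$. The function $s\mapsto\E|1+\eps s|^p$ is nondecreasing on $[0,\infty)$ and at least $1$. Therefore
\[
\E_k(\Gamma_{k+1,n}\Psi_{k+1})^p\le\kappa_k(\Gamma_{k,n}\Psi_k)^p,\qquad
\kappa_k=\E\Big|1+\frac{w_k\eps_kW_k}{9t}\Big|^p\exp\Big(\frac{pw_k\beta_k}{9t}\Big)\ge1 .
\]
By \eqref{eq:latala} and the definition of $t$, $\prod_{k\in I_1}\kappa_k\le e^{2p}$. The process
\[
(\Gamma_{k,n}\Psi_k)^p\Big/\prod_{j=m}^{k-1}\kappa_j,\qquad m\le k\le n,
\]
is a nonnegative supermartingale, with initial mean at most $(C't)^p$. Moreover, $\Gamma_{k,n}|x_k|\lesssim\Gamma_{k,n}\Psi_k+w_{k-1}$, and $w_{k-1}\le t$ because $W_{k-1}\ge1$. Taking expectations at time $n$ gives the moment bound. Ville's inequality gives the maximal bound.

\emph{Part 2.} We have $\|\Xi\|_p\le\Gamma_{0,n}|x_0|+\sigma\sum_{I_0}w_j$. Combine Lemma \ref{lem:step} with the two-point inequality $\E|a+\eps a'|^p\le(a^2+(p-1)a'^2)^{p/2}$ and Minkowski's inequality in $L^{p/2}$. This gives
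\[
\|\Psi_{k+1}\|_p^2\le\gamma_k^2\|\Psi_k\|_p^2+Cp\alpha_k^2\sigma^2,\qquad k\ge m .
\]
Iterate, let $t_m\to0$, and use \eqref{eq:equiv}.
\end{proof}

\section{Conclusion and Discussions}
For the model of \cite{AMZ}, the worst-case error quantiles are now known up to constants for bounded, sub-Weibull and sub-Pareto noise, and they are attained by a scalar linear recursion. We have not tracked how the constants depend on the mixing time or on $\eta$. When $z<1$ and $D\ge0$, we also do not identify the constant $b$ in $Q_b$ and $Q_b^\theta$. For $D>0$ this means that the order of the exponent is determined, but not its leading coefficient.

\appendix
\section{Proofs of the upper bounds}\label{app:upper}
Throughout the appendices $N=n^z$, and $\lambda,v,\nu$ are evaluated at time $n$. We use the contraction principle freely: $\|\sum a_j\eps_jW_j\|_p$ is nondecreasing in each $|a_j|$.

\subsection{Blocks and weights}
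Let $\mathcal B_i=\{k\ge1:i\le\tau_k<i+1\}$ be a nonempty block, with last element $n$. For $k\in\mathcal B_i$ we have $k\asymp n$, and $\Gamma_{k,n}\ge c$ because $\log\gamma_j\ge-C\alpha_j$. So Theorem \ref{th:comp} gives
\begin{equation}\label{eq:block}
\PP\Big(\max_{k\in\mathcal B_i}|x_k|>Cts\Big)\le s^{-p}.
\end{equation}
When $k$ and $L$ (in the Pareto case, $k$ and $\delta$) change by bounded factors, each of our functions $Q$ changes by a bounded factor, after adjusting $b$. To show that $Q$ is a maximal bound, it therefore suffices to prove
\begin{equation}\label{eq:goal}
\PP\Big(\max_{k\in\mathcal B_i}|x_k|>CQ(n,\delta)\Big)\le C\delta\qquad\text{for all }i,\delta .
\end{equation}
Indeed, the time-uniform statement follows by using the level $c\delta/((3+i)\log^2(3+i))$ in block $i$ and summing.

By definition $m\asymp p^{1/z}$. Call the pair $(p,n)$ \emph{stable} if
\[
\Gamma_{0,n}+\sum_{j\in I_0}w_j\lesssim\frac1N\qquad\text{and}\qquad w_j\lesssim\frac1Ne^{-c(n-j)/N}\quad(j\in I_1).
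\]

\begin{lemma}\label{lem:weights}
\begin{enumerate}
\item Let $z=1$ and $\ell=p\wedge n$. Then $\Gamma_{0,n}\asymp w_0$, and
\[
w_{j-1}\asymp j^{-1-\alpha D}\ell^{\alpha D}(\ell/n)^\rho\quad(1\le j\le\ell),\qquad w_{j-1}\asymp j^{\rho-1}n^{-\rho}\quad(\ell\le j\le n).
\]
\item There is $c_3\in(0,1]$ such that $(p,n)$ is stable if $z<1$ and $p\le c_3N$, or if $z=1$, $\rho>1$ and $p\le n^{c_3}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part 1 follows from $\tau_k=\alpha\log k+O(1)$, $m\asymp p$ and $\sum_{k\ge m}p\alpha_k^2\lesssim1$. If $\rho>1$, it gives $\sum_{I_0}w_j\lesssim p^Cn^{-\rho}$, and $w_j\lesssim1/n$ on $I_1$. This proves part 2 for $z=1$.

Let $z<1$ and fix $\eta'>0$. For all but finitely many $i$, $\log(\alpha_i/\alpha_{i+1})\le z/(i+h)\le\eta'\alpha_i/2$. Also $\tau_n-\tau_j\ge(n-j)\alpha_n$. Hence
\begin{equation}\label{eq:decay}
\alpha_je^{-\eta'(\tau_n-\tau_{j+1})}\lesssim N^{-1}e^{-c(n-j)/N}\qquad(j<n).
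\end{equation}
With $\eta'=\eta/4$, this bounds $w_j$ on $I_1$. If $p\le c_3N$, then $m\lesssim c_3^{1/z}n$, so $\tau_m/\tau_n$ is as small as we like. Thus, for $j\le m$,
\[
\Gamma_{j,n}\le\exp\big(|D|\tau_m-\eta(\tau_n-\tau_m)/4\big)\le e^{-\eta\tau_n/8}.
\]
Finally, $(1+\tau_n)e^{-\eta\tau_n/8}\lesssim1/N$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Corollary \ref{cor:any}]
If $z=1$, then $|I_0|\lesssim p$, and all signs on $I_0$ are positive with probability $2^{-|I_0|}$. So $\|\sum_{I_0}w_jW_j\|_p\lesssim\|\sum_{I_0}w_j\eps_jW_j\|_p$, and part 1 follows from Theorem \ref{th:comp}. In part 2 the pair $(p,n)$ is stable, so the first two terms of $t$ are $O(\|W\|_p/N)$. For the third term, cut $I_1$ into runs of $\lceil N\rceil$ indices, starting from $n$, and sum the resulting geometric series.
\end{proof}

\subsection{Bounded and sub-Weibull noise}
The next estimates are classical \cite{GK,HMO}. We include a short proof.

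\begin{lemma}\label{lem:sums}
If $\|W\|_p\lesssim p^\theta$ for all $p\ge1$, then for $a_j\ge0$ and $p\ge2$,
\[
\Big\|\sum a_j\eps_jW_j\Big\|_p\lesssim\sqrt p\,\|a\|_{\ell_2}+p^{\theta\vee1}\|a\|_{\ell_\infty},\qquad
\Big\|\sum a_jW_j\Big\|_p\lesssim\|a\|_{\ell_1}+p^\theta\|a\|_{\ell_r}.
\]
\end{lemma}
\begin{proof}
For the first bound we may assume $\theta\ge1$. Then $\E\exp(cW^{1/\theta})<\infty$, and $\varphi(s)\le p^2s^2(1+s)^p\le p^2s^2\exp(p\theta s^{1/\theta})$. If $T\ge Cp^\theta\|a\|_{\ell_\infty}$, it follows that $\E\varphi(a_jW/T)\lesssim p^2a_j^2/T^2$. These terms sum to at most $p$ if also $T\ge C\sqrt p\|a\|_{\ell_2}$. Now use \eqref{eq:phi} and \eqref{eq:latala}.

For $\theta\ge1$, the second bound follows by symmetrization, since $\sqrt p\|a\|_{\ell_2}\le\|a\|_{\ell_1}+p\|a\|_{\ell_\infty}$. For $\theta=0$ it is trivial. For $0<\theta<1$, put $s_j=1\vee p(a_j/\|a\|_{\ell_r})^r$, and use $W_j\le s_j^\theta+s_j^{\theta-1}W_j^{1/\theta}$. We have
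\[
\sum a_js_j^\theta\le\|a\|_{\ell_1}+p^\theta\|a\|_{\ell_r},\qquad a_js_j^{\theta-1}\le a_j\wedge p^{\theta-1}\|a\|_{\ell_r}.
\]
It remains to apply the case $\theta=1$ to the variables $W_j^{1/\theta}$.
\end{proof}

By stochastic domination and Markov's inequality with $p=L$, for deterministic $a_j\ge0$,
\begin{equation}\label{eq:positive}
\PP\Big(\sum a_j\omega_j>C\big(\|a\|_{\ell_1}+L^\theta\|a\|_{\ell_r}\big)\Big)\le e^{-L}.
\end{equation}
When we use Lemma \ref{lem:crude} from time $0$, the term in $|x_0|$ is absorbed by the term in $\omega_0\ge1$.

\begin{proof}[Proof of the upper bound in Corollary \ref{cor:weibull}]
We verify \eqref{eq:goal} in five cases.

\emph{Case 1: $z=1$.} Apply \eqref{eq:block} with $p=L$ and $s=e$. Since $|I_0|\lesssim L$, H\"older's inequality gives $\|w_{I_0}\|_{\ell_1}\lesssim L^\theta\|w_{I_0}\|_{\ell_r}$. By Lemmas \ref{lem:weights} and \ref{lem:sums}, the first two terms of $t$ are bounded by a constant times the second term of $Q^\theta_b$. The set $I_1$ is empty unless $L\lesssim n$. In that case, since $\rho>1/2$, it contributes at most a constant times
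\[
\sqrt{L/n}+L^{\theta\vee1}/n+L^{(\theta\vee1)-1}v^\rho .
\]
The first two terms are $O(\nu)$, and so is the third if $\theta\le1$. If $\theta>1$, the third is bounded by a constant times the second term of $Q^\theta_b$, as the entry $j=\lfloor\lambda\rfloor$ shows.

\emph{Case 2: $z<1$ and $L\le c_3N$.} For $2\le p\le c_3N$, stability and Lemma \ref{lem:sums} give
\begin{equation}\label{eq:stable}
t\lesssim\sqrt{p/N}+p^{\theta\vee1}/N\lesssim\nu(n,p).
\end{equation}
Take $p=L$ and $s=e$. In the remaining cases, $z<1$ and $L>c_3N$.

\emph{Case 3: $D<0$.} By Lemma \ref{lem:crude} and \eqref{eq:decay}, the maximum over the block is at most $C\sum_{j<n}a_j\omega_j$ with $a_j=N^{-1}e^{-c(n-j)/N}$. Then \eqref{eq:positive} gives the bound $C(1+L^\theta N^{-\vartheta})\lesssim\nu$.

\emph{Case 4: $D>0$.} If $L\le n$ and $c_3N\ge2$, apply \eqref{eq:block} and \eqref{eq:stable} with $p=c_3N$ and $s=e^{L/p}=e^{v/c_3}$. This gives the bound $C\nu e^{v/c_3}$. Otherwise $v\gtrsim n^{1-z}\asymp\tau_n$. Then Lemma \ref{lem:crude} and \eqref{eq:positive} give the bound $CL^\theta\tau_ne^{D\tau_n}\lesssim\nu e^{Cv}$.

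\emph{Case 5: $D=0$.} Let $c_4$ be a small constant. If $L\ge c_4n$, use Lemma \ref{lem:crude} and \eqref{eq:positive} with $a_j=\alpha_j$, $j<n$. Since $\|a\|_{\ell_1}\le n^\vartheta\|a\|_{\ell_r}$, the bound is $CL^\theta\|a\|_{\ell_r}$, as required with $b=1/c_4$.

Suppose now that $c_3N<L<c_4n$. Define
\[
\chi_k=\one_{\{R_k\ge1\}}\frac{\langle\nabla M(y_k),\xi_k\rangle}{2R_k^2}.
\]
For small $\alpha_k$, these are bounded martingale differences, and \eqref{eq:drift} implies
\[
R_{k+1}^2\le(1-\eta\alpha_k+2\alpha_k\chi_k+C\alpha_k^2)R_k^2+C\alpha_kR_k\omega_k+C\alpha_k^2\omega_k^2 .
\]
Hence, again for small $\alpha_k$,
\begin{equation}\label{eq:path}
R_{k+1}\le e^{\alpha_k(\chi_k-\eta/4)}R_k+C\alpha_k\omega_k .
\end{equation}
Let $n'$ be the first element of the block, so that $n-n'\lesssim N\lesssim L$. Put $n_0=\lfloor n/4\rfloor$ and $n_1=n'-\lceil KL\rceil$, where $K$ is a large constant. We choose $c_4$ after $K$, so small that $n_1\ge n/2$ and \eqref{eq:path} holds for $k\ge n_0$. This is possible because $n>2/c_4$.

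Let $\Lambda_k=\sum_{j=n_0}^{k-1}\alpha_j(\chi_j-\eta/8)$, and let $\hat k$ minimize $\Lambda_k$ over $n_0\le k\le n'$. The step sizes in this range are comparable, so Azuma's inequality gives
\[
\PP(\hat k<n_1)\le\sum_{n_0\le j<n_1}\PP(\Lambda_{n'}\ge\Lambda_j)\le\sum_{j<n_1}e^{-c(n'-j)}\le e^{-L}
\]
if $K$ is large. On the event $\hat k\ge n_1$, for $n_0\le j\le\hat k$,
\[
\prod_{k=j}^{\hat k-1}e^{\alpha_k(\chi_k-\eta/4)}=e^{\Lambda_{\hat k}-\Lambda_j-\eta(\tau_{\hat k}-\tau_j)/8}\le e^{-c(n_1-j)_+/N}.
\]
Use Lemma \ref{lem:crude} from time $0$ to $n_0$, then \eqref{eq:path} from $n_0$ to $\hat k$, and then Lemma \ref{lem:crude} after $\hat k$. The first stage is damped by $e^{-cn/N}$, which absorbs the factors $N\alpha_j\lesssim N$ once $c$ is halved. So, on this event,
\[
\max_{k\in\mathcal B_i}|x_k|\lesssim\sum_{j<n}a_j\omega_j,\qquad a_j=N^{-1}e^{-c(n_1-j)_+/N}.
\]
Here $\|a\|_{\ell_1}\lesssim L/N$ and $\|a\|_{\ell_r}\lesssim L^{1/r}/N$. Thus \eqref{eq:positive} gives the bound $CL^{\theta+1/r}/N$, which is $O(Q^\theta_b)$ for $b\ge1$.
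\end{proof}

\begin{proof}[Proof of Theorem \ref{th:upper}]
Take $\theta=0$, so that $r=1$ and $\nu\asymp\sqrt v\wedge1$. We have
\[
\lambda^{\alpha D}\sum_{j\le\lambda}j^{-1-\alpha D}\asymp g(\lambda),\qquad\text{and for $z<1$,}\quad\sum_{(n-bL)_+<j\le n}j^{-z}\asymp v .
\]
So $Q^0_b$ and $Q_b$ agree up to constants, including the constant $b$. This proves part 1. For part 2, note that $2+\log(1/\delta_k)\lesssim L\vee L'$ with $L'=2+\log(2+\tau_k)$. When $L$ is replaced by $L'$, the function $Q_b$ is $O(\sqrt{L'/k^z})$. This holds because $L'$ grows at most logarithmically in $k$, and $\rho>1/2$ if $z=1$.
\end{proof}

\subsection{Sub-Pareto noise}
\begin{proof}[Proof of the upper bound in Corollary \ref{cor:pareto}]
We verify \eqref{eq:goal}, using only values $p\lesssim\log(2n)$. For these, $|I_0|\lesssim N$, and $(p,n)$ is stable. (Stability follows from Lemma \ref{lem:weights} for large $n$, and is trivial for bounded $n$.) Put
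\[
y=N^{-1+1/\theta}\delta^{-1/\theta},\qquad\bar w_j=N^{-1}\quad(j\in I_0),\qquad\bar w_j=N^{-1}e^{-c(n-j)/N}\quad(j\in I_1).
\]
Then $\sum_{j<n}\bar w_j^\theta\lesssim N^{1-\theta}=\delta y^\theta$, and so
\begin{equation}\label{eq:count}
\sum_{j<n}\PP(\bar w_jW>s)\lesssim\delta(y/s)^\theta\qquad(s>0).
\end{equation}
Replace $Z_j$ by $Z_j\one_{\{\omega_j\le b_j\}}$, where $b_j=y/\bar w_j\ge1$. By \eqref{eq:count}, this changes the iterates up to time $n$ with probability $O(\delta)$. The new noise satisfies Assumption \ref{as:noise} with envelope $W_j\wedge b_j$ and bias $\beta_j=\E[W\one_{\{W>b_j\}}]$, and \eqref{eq:count} gives $\sum\bar w_j\beta_j\lesssim\delta y$. Put $X_j=\eps_j(\bar w_jW_j\wedge y)$ for $j\in I_1$. Then
\[
t\lesssim N^{-1}\|W\wedge Ny\|_p+\Big\|\sum X_j\Big\|_p+\delta y .
\]
The variance $\varsigma^2=\sum\E X_j^2$ is $O(1/N)$ if $\theta>2$, is $O((\log N+L)/N)$ if $\theta=2$, and is $O(\delta y^2)$ if $\theta<2$.

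\emph{Case 1: $\theta<2$ or $\delta\le N^{-2\theta}$.} Take $p=2\theta$. Then $N^{-1}\|W\wedge Ny\|_p\lesssim\delta^{1/p}y$, and $\sum\E|X_j|^p\lesssim\delta y^p$ by \eqref{eq:count}. Also $\varsigma\lesssim\delta^{1/p}y$. This is clear if $\theta<2$, and otherwise
\[
\varsigma\lesssim\sqrt{L/N}\lesssim N^{-1/2}\delta^{-1/(4\theta)}\le\delta^{1/p}y .
\]
Rosenthal's inequality, $\|\sum X_j\|_p\le C_p(\varsigma+(\sum\E|X_j|^p)^{1/p})$, now gives $t\lesssim\delta^{1/p}y$. Apply \eqref{eq:block} with $s=\delta^{-1/p}$.

\emph{Case 2: $\theta\ge2$ and $\delta>N^{-2\theta}$.} Take $p=L\lesssim\log(2n)$, so that $\varsigma\lesssim\sigma_n$. Let $T=\sqrt p\,\varsigma+2y$. If $|X_j|\le T/p$, then $\varphi(|X_j|/T)\le p^2X_j^2/T^2$. In any case $\varphi(|X_j|/T)\le e^{p/2}$. By \eqref{eq:count} and $\delta=e^{2-p}$,
\[
\sum\E\varphi(|X_j|/T)\le p+Ce^{p/2}\delta p^\theta\lesssim p .
\]
Now \eqref{eq:phi} and \eqref{eq:latala} give $\|\sum X_j\|_p\lesssim T$. Hence $t\lesssim\sigma_n\sqrt L+y$. Apply \eqref{eq:block} with $s=e$.
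\end{proof}

\section{Proofs of the lower bounds}\label{app:lower}
In Example \ref{ex},
\[
x_n=x_0\prod_{i<n}(1+\alpha_iS_i)+\sum_{j<n}a_j\eps_jW_j,\qquad a_j=\alpha_j\prod_{i=j+1}^{n-1}(1+\alpha_iS_i),
\]
and all factors are at least $1/2$. Given the $S_i$, the $W_j$ and the signs in a set $I$, the terms outside $I$ have a nonnegative sum with probability at least $1/2$. So it suffices to make the sum over some set $I$ large.

Let $J=\{n-\lceil N/2\rceil\le j<n\}$. Since $\sum_{j\in J}\alpha_j\lesssim1$, we always have $a_j\ge c/N$ on $J$. Let $q=\lfloor L/K\rfloor$, where $K$ is a large absolute constant and $\delta_0$ is so small that $q\ge1$. Each event in (a)--(e) below has probability at least $e^{-Cq}$ with $C$ absolute, which exceeds $\delta$ if $K$ is large. As $Q$ is a sum of boundedly many terms, it suffices to attain each term separately.

\begin{proof}[Proof of Theorem \ref{th:lower} and of the lower bound in Corollary \ref{cor:weibull}]
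\emph{(a) The Gaussian term.} Split $J$ into $q'=q\wedge|J|$ groups, each of size at least $|J|/(2q')$. Given the $S_i$ and $W_j$, the Paley--Zygmund inequality shows that the sum over a group is at least $\frac12(\sum a_j^2W_j^2)^{1/2}$ with probability at least $3/32$, independently for different groups. If this happens in every group, the sum over $J$ is at least $c\sqrt{q'/N}\asymp\sqrt{(L/N)\wedge1}$.

\emph{(b) Large noise values.} Let $|I|\le q$, and let $a'_j\ge0$ be deterministic. By the equality case of H\"older's inequality, there are $u_j\ge0$ with $\sum_Iu_j=q$ and $\sum_Ia'_ju_j^\theta=q^\theta\|a'\|_{\ell_r}$ (with $0^0=1$). Requiring $\eps_j=1$ and $W_j\ge u_j^\theta$ for $j\in I$ gives
\begin{equation}\label{eq:holder}
\PP\Big(\sum_{j\in I}a'_j\eps_jW_j\ge q^\theta\|a'\|_{\ell_r},\ \eps_j=1\ \text{for all }j\in I\Big)\ge(2e)^{-q}.
\end{equation}
Take $I\subset J$ with $|I|=q'$, and $a'_j=c/N$. Together with (a), this attains $\nu$.

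\emph{(c) The case $z=1$.} Let $I$ consist of the first $q\wedge n$ indices, and require $S_i=D$ on $I$. We have $\log(1+\alpha_iS_i)\ge\alpha_iS_i-C\alpha_i^2$, $\E S_i=-\eta/2$ and $\sum\alpha_i^2<\infty$. By Chebyshev's inequality, the product of the remaining factors is at least $cv^\rho$ with probability at least $1/2$. Then $a_{j-1}\gtrsim j^{-1}(\lambda/j)^{\alpha D}v^\rho$ for $1\le j\le q\wedge n$, and \eqref{eq:holder} gives the second term of $Q_c^\theta$.

\emph{(d) The case $z<1$, $D=0$.} Let $I$ consist of the last $q\wedge n$ indices, and require $S_i=0$ on $I$. Then $a_j=\alpha_j$ on $I$, and \eqref{eq:holder} gives the second term of $Q^\theta_c$.

\emph{(e) The case $z<1$, $D>0$.} Let $q''=q\wedge\lfloor n/2\rfloor$. Use (a) or (b) at time $n-q''\asymp n$ to obtain $x_{n-q''}\ge c\nu$. Then require $S_i=D$ in the last $q''$ steps. This multiplies $x_{n-q''}$ by at least $(1+\alpha_nD)^{q''}\gtrsim e^{cv}$. The noise of those steps has a nonnegative sum with probability at least $1/2$.

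This proves that $Q_c^\theta$ is attained. The case $\theta=0$ is the first claim of Theorem \ref{th:lower}.

For the second claim, let $n_i=\min\{k:\tau_k\ge K'i\}$, with $K'$ so large that the corresponding windows $J$ are disjoint. Apply (a) at time $n_i$ with $q=\lfloor(\log i)/3\rfloor$, which is at most $|J|$ for large $i$. Do so conditionally on the past at the start of the window, and in the direction of the sign of the iterate at that time. With conditional probability at least $(3/32)^q\ge1/i$, we get $|x_{n_i}|\ge c\sqrt{n_i^{-z}\log i}$. By L\'evy's conditional Borel--Cantelli lemma this happens infinitely often, and $\log i\asymp\log(2+\tau_{n_i})$.
\end{proof}

\begin{proof}[Proof of the lower bound in Corollary \ref{cor:pareto}]
For small $\delta$, some $j\in J$ has $W_j\ge(N/(16\delta))^{1/\theta}$ with probability at least $4\delta$. Given the $S_i$ and $W_j$, its sign is positive and the other terms have a nonnegative sum with probability at least $1/4$. This attains the second term of $Q$.

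Up to a constant, the first term exceeds the second only if $\theta>2$ and $L\le N$, or if $\theta=2$ and $L\le\log(2N)$. In the first situation, and for bounded $N$, use (a). Otherwise each group in (a) has size $\ell\gtrsim N/\log(2N)$. The variables $W_j^2\wedge\ell$ have mean $1+\log\ell$ and variance at most $2\ell$. By Chebyshev's inequality, $\sum W_j^2\ge\frac12\ell\log\ell$ over the group with probability at least $1/2$. The argument of (a) then gives $c\sqrt{L\log(2N)/N}$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Corollary \ref{cor:any}]
For part 1, restrict to the event that $S_i=D$ for all $i\in I_0$. Since $|I_0|\lesssim p$, this costs a constant factor in the $L^p$ norm. By Jensen's inequality, we may replace the other $S_i$ by their mean $-\eta/2$. The resulting coefficients are comparable to $w_j$, because $\sum\alpha_i^2<\infty$ and $\sum_{i\ge m}p\alpha_i^2\lesssim1$. By symmetry, dropping the term in $x_0$ does not increase the norm.

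For part 2, condition on the $S_i$, keep only the terms in $J$, and use $a_j\ge c/N$ and $2|J|\ge\lceil N\rceil$.
\end{proof}

\end{document}
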